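\documentclass[12pt,reqno]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ox}{\otimes}
\newcommand{\ord}[1]{\mathbf{#1}}
\newcommand{\dbot}{\mathbf{\Delta}_\bot}
\newcommand{\Fsk}{\mathbf{Fsk}}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\XX}{\mathbb X}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{im}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Plane trees and coherence for skew monoidal categories}
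\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free skew monoidal category on one object is identified with a category of plane rooted trees. The morphisms are the functions which preserve the root, the depth-first order, and the ancestor order, and which respect the occurrences of the generator. Such a function into a tensor product either factors through a left unit map or splits into two smaller functions. This leads to a short proof of the theorem of Lack and Street that their category $\Fsk$ is free, and hence that the free skew monoidal category maps faithfully into the category $\dbot$ of finite non-empty ordinals. The proof needs no confluence argument, no cut elimination, and no earlier coherence theorem.
\end{abstract}

\maketitle

\section{Introduction}

The bracketings of a product of $m$ factors are counted by a Catalan number, and so are the plane rooted trees with $m$ vertices. A classical bijection between the two \cite[\S2.3.2]{Knuth} takes the factors as vertices, and builds the tree of $AB$ by attaching the tree of $B$, as a last branch, to the root of the tree of $A$. Passing from $(AB)C$ to $A(BC)$ moves $C$ from the root of $A$ to the root of $B$, so that no vertex loses an ancestor. In numerical form, this observation underlies Huang and Tamari's description \cite{HuangTamari} of the Tamari order on bracketings.

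In a monoidal category the passage from $(AB)C$ to $A(BC)$ is an isomorphism, and Mac~Lane \cite{MacLane} proved that all formal diagrams made from the associativity and unit isomorphisms commute. Laplaza \cite{Laplaza} showed that, in the absence of a unit, the associativity map need not be invertible for this to hold. With a unit the situation changes. In the {\em skew monoidal categories} of Szlach\'anyi \cite{Szlachanyi} none of the constraints is required to be invertible, and parallel formal maps can differ.

Lack and Street \cite{LS} determined when they agree. They constructed a category $\Fsk$ whose morphisms are certain functions between finite ordinals, and proved that it is the free skew monoidal category on one object. Two formal maps are therefore equal as soon as they induce the same function. Their proof treats in turn associativity, left units, the two together, the dual structure, and finally the whole, obtaining presentations by rewriting bracketing functions. It also draws on the lattice structure of the Tamari order and on Mac~Lane's argument for associativity.

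Taking this theorem as given, Bourke and Lack \cite{BLfree} characterized the morphisms of $\Fsk$ by explicit conditions on bracketing functions. In a different direction, Uustalu \cite{Uustalu} proved that maps into certain normal words are unique. Uustalu, Veltri, and Zeilberger \cite{UVZ}, extending \cite{Zeilberger}, then found normal forms for all maps. These are the focused derivations of a sequent calculus, and are reached by eliminating cuts, matching an equivalence relation on derivations with equality of maps, and proving a focusing theorem.

Our aim is to give a short and self-contained proof of the Lack--Street theorem. The starting point is that the unit constraints, like the associativity constraint, preserve ancestry. We take this as the main condition in the definition of a morphism of trees, and it is then immediate that we have a skew monoidal category. A morphism of trees can be taken apart in an evident way (Proposition~\ref{prop:decomposition}), and this assigns to it a formal map. One induction shows that every formal map is recovered from its underlying function (Theorem~\ref{thm:main}). Each of the five axioms is invoked once. The remaining work is to translate between trees and bracketing functions, which shows that our category is exactly $\Fsk$ (Theorem~\ref{thm:Fsk}).

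The closest earlier argument is that of \cite{UVZ}. Our two ways of taking a morphism apart correspond to the left rules and the right tensor rule of their calculus, applied in the order that focusing prescribes. The pairing operation of Section~\ref{sect:axioms} is the categorical form of that right rule, and is closely related to the loose multimaps of \cite{BLmulti}. The saving comes from running the recursion on functions in place of derivations, since for functions composition and equality are already understood. Proving that a normalization procedure commutes with every formal map, by induction on that map, is the method of Beylin and Dybjer \cite{BeylinDybjer} and of \cite{Uustalu}. Morphisms are also analysed according to their codomain in the unit-free coherence theorems of \cite{DRS}. The functor to ordinals, and the condition (T2) below on occurrences of the generator, come from \cite{LS}. No result from any of these papers is used in the proofs. The results of \cite{LS} about orientals are not needed, and we do not discuss them.

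Section~\ref{sect:axioms} fixes the definitions and derives six equations valid in every skew monoidal category. Section~\ref{sect:trees} introduces the category of trees, and Section~\ref{sect:universal} proves that it is free; this already gives the faithfulness theorem. The comparison with $\Fsk$ is made in Section~\ref{sect:bracketing}. In Section~\ref{sect:many} the single generator is replaced by an arbitrary category.

\section{Axioms, freeness, and pairings}
\label{sect:axioms}

A {\em skew monoidal category} consists of a category $\C$, a functor $\ox\colon\C\times\C\to\C$, an object $I$, and natural transformations
\[
\alpha\colon (A\ox B)\ox C\to A\ox(B\ox C),\qquad
\lambda\colon I\ox A\to A,\qquad
\rho\colon A\to A\ox I
\]
satisfying
\begin{align}
\alpha_{A,B,C\ox D}\circ\alpha_{A\ox B,C,D}
 &=(1\ox\alpha_{B,C,D})\circ\alpha_{A,B\ox C,D}\circ(\alpha_{A,B,C}\ox1), \label{ax:pent}\\
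\lambda_{A\ox B}\circ\alpha_{I,A,B}&=\lambda_A\ox1, \label{ax:left}\\
(1\ox\lambda_B)\circ\alpha_{A,I,B}\circ(\rho_A\ox1)&=1, \label{ax:mid}\\
\alpha_{A,B,I}\circ\rho_{A\ox B}&=1\ox\rho_B, \label{ax:right}\\
\lambda_I\circ\rho_I&=1. \label{ax:unit}
\end{align}
A functor is {\em strict} if it preserves all of this structure on the nose. A skew monoidal category is {\em free} on an object $X$ if, for each object $C$ of each skew monoidal category, there is exactly one strict functor out of it sending $X$ to $C$.

A {\em word} is an expression built from the {\em letters} $X$ and $I$ using $\ox$. The words are the objects of a tautological skew monoidal category $\F$. Its morphisms are the formal expressions built from identities and components of $\alpha$, $\lambda$, $\rho$ by composition and tensor product, modulo the congruence generated by the category laws, functoriality of $\ox$, naturality, and \eqref{ax:pent}--\eqref{ax:unit}. By construction $\F$ is free on $X$. The problem is to describe its hom-sets.

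\begin{example}
Let $\dbot$ be the category of ordinals $\ord m=\{0,\dots,m-1\}$, for $m\ge1$, and functions preserving $\le$ and $0$. Take ordinal sum as tensor product and $\ord1$ as unit. Let $\alpha$ be the identity, let $\lambda\colon\ord1+\ord m\to\ord m$ be the surjection which merges $0$ and $1$, and let $\rho\colon\ord m\to\ord m+\ord1$ be the inclusion. Naturality of $\lambda$ follows from the preservation of $0$, and the remaining conditions are immediate. Thus $\dbot$ is skew monoidal.
\end{example}

Now work in any skew monoidal category. For a list of objects $\Gamma=(C_1,\dots,C_k)$, possibly empty, put
\[
A[\Gamma]=(\cdots((A\ox C_1)\ox C_2)\cdots)\ox C_k .
\]
This is a functor of $A$, whose value on a morphism $f$ we write as $f[\Gamma]$. We denote concatenation of lists by a comma, so that $A[\Gamma][\Theta]=A[\Gamma,\Theta]$. Define maps $s_{A,\Gamma}\colon A[\Gamma]\to A\ox I[\Gamma]$, natural in $A$, by
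\[
s_{A,()}=\rho_A,\qquad
s_{A,(\Gamma,C)}=\alpha_{A,I[\Gamma],C}\circ(s_{A,\Gamma}\ox1_C).
\]
The {\em pairing} of $f\colon A\to B$ and $g\colon I[\Gamma]\to C$ is
\[
\pair fg=(f\ox g)\circ s_{A,\Gamma}\colon A[\Gamma]\longrightarrow B\ox C .
\]
We omit $\Gamma$ from the notation; when the objects are words, it can be read off from the domain of $g$. Strict functors preserve pairings.

\begin{proposition}\label{prop:pairing}
The following equations hold whenever they make sense, with $\Gamma$ the list belonging to $g$.
\begin{align}
(h\ox k)\circ\pair fg&=\pair{h\circ f}{k\circ g} \tag{P1}\\
\pair fg\circ h[\Gamma]&=\pair{f\circ h}{g} \tag{P2}\\
\pair{1_A}{\lambda_B}&=1_{A\ox B} \tag{P3}\\
\rho\circ f&=\pair f{1_I} \tag{P4}\\
\lambda\circ\pair{1_I}g&=g \tag{P5}\\
\alpha\circ\pair{\pair fg}h&=\pair f{\pair gh} \tag{P6}
\end{align}
\end{proposition}

\begin{proof}
The first four are, in order, functoriality of $\ox$, naturality of $s$, axiom \eqref{ax:mid}, and naturality of $\rho$.

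By naturality of $\lambda$, equation (P5) reduces to $\lambda\circ s_{I,\Gamma}=1$. For empty $\Gamma$ this is \eqref{ax:unit}, and \eqref{ax:left} gives the inductive step $\lambda\circ s_{I,(\Gamma,C)}=(\lambda\circ s_{I,\Gamma})\ox1$.

For (P6), let $h$ have domain $I[\Theta]$, and put $t_\Theta=(s_{A,\Gamma}\ox1)\circ s_{A[\Gamma],\Theta}$. By naturality of $\alpha$ it suffices to prove that
\[
\alpha\circ t_\Theta=(1\ox s_{I[\Gamma],\Theta})\circ s_{A,(\Gamma,\Theta)},
\]
which we do by induction on $\Theta$. Naturality gives $t_{()}=\rho\circ s_{A,\Gamma}$, so the empty case follows from \eqref{ax:right}. Naturality also gives $t_{(\Theta,C)}=\alpha\circ(t_\Theta\ox1)$. Using \eqref{ax:pent}, the inductive hypothesis, naturality, and the definition of $s$, we obtain
\begin{align*}
\alpha\circ t_{(\Theta,C)}
&=(1\ox\alpha)\circ\alpha\circ\bigl((\alpha\circ t_\Theta)\ox1\bigr)\\
&=(1\ox\alpha)\circ\alpha\circ\bigl((1\ox s_{I[\Gamma],\Theta})\ox1\bigr)\circ(s_{A,(\Gamma,\Theta)}\ox1)\\
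&=\bigl(1\ox(\alpha\circ(s_{I[\Gamma],\Theta}\ox1))\bigr)\circ\alpha\circ(s_{A,(\Gamma,\Theta)}\ox1)\\
&=(1\ox s_{I[\Gamma],(\Theta,C)})\circ s_{A,(\Gamma,\Theta,C)} .\qedhere
\end{align*}
\end{proof}

\section{Words as trees}
\label{sect:trees}

Let $A$ be a word with $m$ letters. Number their {\em positions} $0,\dots,m-1$ from left to right, and write $u_A\subseteq\ord m$ for the set of positions occupied by $X$. We regard the positions of $A$ and of $B$ as forming two consecutive blocks of the positions of $A\ox B$.

The {\em ancestor order} $\preceq$ on the positions of a word is defined recursively. For a letter it is equality. In $A\ox B$ we have $i\preceq j$ when $i=0$, or $i\preceq j$ within the block $A$, or $i\preceq j$ within the block $B$. This is a partial order with least element $0$. When $i\preceq j$ we call $i$ an {\em ancestor} of $j$, and $j$ a {\em descendant} of $i$.

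Every word is uniquely of the form $x[W_1,\dots,W_k]$ with $x$ a letter. In these terms,
\begin{equation}\label{eq:branches}
i\preceq j\iff i=0,\ \text{ or }\ i\preceq j\text{ within one of the blocks }W_t .
\end{equation}
So the word is a plane tree with root $x$ and branches $W_1,\dots,W_k$, numbered depth first. For instance, $(X\ox(I\ox X))\ox I$ is the tree
\[
\xymatrix@R=1pc@C=1pc{
& X_0 \ar@{-}[dl]\ar@{-}[dr] & \\
I_1 \ar@{-}[d] && I_3 \\
X_2 }
\]
in which the subscripts are the positions.

Let $A$ and $B$ be words with $m$ and $n$ letters. A {\em tree map} $\phi\colon A\to B$ is a morphism $\phi\colon\ord m\to\ord n$ of $\dbot$ such that
\begin{enumerate}
\item[(T1)] $i\preceq j$ implies $\phi(i)\preceq\phi(j)$;
\item[(T2)] $\phi$ restricts to a bijection $u_A\to u_B$, and each element of $u_A$ is the last element of its fibre under $\phi$.
\end{enumerate}
Since $\phi(0)=0$, condition (T1) is automatic when $i=0$.

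\begin{proposition}
Words and tree maps form a skew monoidal category $\T$, for which the forgetful functor $\T\to\dbot$ is strict and faithful.
\end{proposition}

\begin{proof}
Identities are tree maps. The last clause of (T2) says that $\phi(i)<\phi(j)$ whenever $i\in u_A$ and $i<j$, and in this form it is clear that tree maps compose. The ordinal sum of two tree maps is a tree map, since both conditions can be checked block by block.

The functions $\alpha$, $\lambda$, $\rho$ of $\dbot$ are tree maps between the appropriate words. Indeed, a relation $i\preceq j$ with $i\ne0$ in $(A\ox B)\ox C$, in $I\ox A$, or in $A$ holds within one of the blocks $A$, $B$, $C$, and each block is carried identically to its copy in the codomain. This gives (T1). As for (T2), the only position which is not last in its fibre is the initial $I$ of $I\ox A$, and the only position omitted from an image is the final $I$ of $A\ox I$. All the required equations are inherited from $\dbot$.
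\end{proof}

In $\T$, the map $\lambda_C[\Gamma]\colon I[C,\Gamma]\to C[\Gamma]$ is the surjection which merges $0$ and $1$. The map $s_{A,\Gamma}\colon A[\Gamma]\to A\ox I[\Gamma]$ is the injection which omits the new $I$. Thus $\pair{\phi_1}{\phi_2}$ acts as $\phi_1$ on $A$ and as $\phi_2$ on the words in $\Gamma$.

Call a tree map {\em reduced} if it sends no position other than $0$ to $0$. Then $\phi\circ\lambda_C[\Gamma]$ is never reduced, while $\pair{\phi_1}{\phi_2}$ is reduced exactly when $\phi_1$ is.

\begin{proposition}\label{prop:decomposition}
Let $\phi\colon W\to B$ be a tree map.
\begin{enumerate}[(a)]
\item If $\phi$ is not reduced, then $\phi=\phi'\circ\lambda_C[\Gamma]$ for a unique $C$, $\Gamma$, and tree map $\phi'\colon C[\Gamma]\to B$.
\item If $\phi$ is reduced and $B=B_1\ox B_2$, then $\phi=\pair{\phi_1}{\phi_2}$ for unique tree maps $\phi_1\colon A\to B_1$ and $\phi_2\colon I[\Gamma]\to B_2$.
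\item If $\phi$ is reduced and $B$ is a letter, then $W=B$ and $\phi$ is the identity.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $W=x[W_1,\dots,W_k]$.

(a) We have $k\ge1$ and $\phi(1)=0$. Position $0$ is not last in its fibre, so $x=I$ by (T2). We are forced to take $C=W_1$, $\Gamma=(W_2,\dots,W_k)$, and $\phi'(i)=\phi(i+1)$. A relation $i\preceq j$ in $C[\Gamma]$ with $i\ne0$ holds within a single $W_t$, so $\phi'$ inherits (T1) from $\phi$. It also inherits (T2), since only an $I$ has been removed.

(b) The root of a branch $W_t$ is sent to some position $q\ne0$, and by (T1) the whole branch is sent to descendants of $q$. As $q\ne0$, these all lie in the same block, $B_1$ or $B_2$, as $q$. Since $\phi$ preserves $\le$, there is an $e$ such that the positions sent into $B_1$ are exactly those of $A=x[W_1,\dots,W_e]$. We are forced to take this $A$ and $\Gamma=(W_{e+1},\dots,W_k)$, to let $\phi_1$ be the restriction of $\phi$ to $A$, and to let $\phi_2$ be the restriction of $\phi$ to $\Gamma$, extended by $\phi_2(0)=0$. Both maps inherit (T1), by \eqref{eq:branches}. Both inherit (T2), since the one new position carries $I$ and precedes all the other positions of $I[\Gamma]$.

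(c) The word $W$ has only one position, and (T2) shows that its letter is $B$.
\end{proof}

\begin{remark}
The hypothesis in (b) is needed. The map $\lambda\colon I\ox(X\ox X)\to X\ox X$ sends a single branch into both blocks, and so is not a pairing.
\end{remark}

\section{The universal property}
\label{sect:universal}

Let $U\colon\F\to\T$ be the strict functor sending $X$ to $X$. It is the identity on objects, and we shall construct its inverse.

For each tree map $\phi\colon W\to B$ define a morphism $N\phi\colon W\to B$ of $\F$ by the rules
\begin{align}
N(\phi\circ\lambda_C[\Gamma])&=N\phi\circ\lambda_C[\Gamma], \label{eq:N1}\\
N\pair{\phi_1}{\phi_2}&=\pair{N\phi_1}{N\phi_2} &&\text{for $\phi_1$ reduced,} \label{eq:N2}\\
N1_x&=1_x &&\text{for $x$ a letter.} \label{eq:N3}
\end{align}
By Proposition~\ref{prop:decomposition}, every tree map appears exactly once on the left. The recursion terminates because the total number of letters in the domain and codomain decreases. Since $U$ is strict, induction gives $UN\phi=\phi$.

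\begin{lemma}\label{lem:N}
Equation \eqref{eq:N2} holds whether or not $\phi_1$ is reduced, and $N1_A=1_A$ for every word $A$.
\end{lemma}

\begin{proof}
For the first claim we use induction on the length of the domain of $\phi_1$. Let $\phi_2$ have domain $I[\Gamma]$. If $\phi_1$ is not reduced, then $\phi_1=\phi'\circ\lambda_C[\Theta]$, and
\begin{align*}
N\pair{\phi_1}{\phi_2}
&=N\pair{\phi'}{\phi_2}\circ\lambda_C[\Theta,\Gamma] &&\text{by (P2) and \eqref{eq:N1}}\\
&=\pair{N\phi'}{N\phi_2}\circ\lambda_C[\Theta,\Gamma] &&\text{by induction}\\
&=\pair{N\phi_1}{N\phi_2} &&\text{by (P2) and \eqref{eq:N1}.}
\end{align*}
The second claim holds for letters. If it holds for $A$ and $B$, then $N\lambda_B=N1_B\circ\lambda_B=\lambda_B$ by \eqref{eq:N1}, and so (P3) gives $N1_{A\ox B}=N\pair{1_A}{\lambda_B}=\pair{1_A}{\lambda_B}=1_{A\ox B}$.
\end{proof}

\begin{proposition}\label{prop:good}
For every morphism $g\colon B\to B'$ of $\F$ and every tree map $\phi\colon W\to B$,
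\[
N(Ug\circ\phi)=g\circ N\phi .
\]
\end{proposition}

\begin{proof}
Call $g$ {\em good} if the equation holds for all $\phi$. Identities are good, and so are composites of good morphisms. It remains to treat tensor products of good morphisms and the components of $\rho$, $\lambda$, $\alpha$. By \eqref{eq:N1}, the equation for $\phi'$ implies the equation for $\phi'\circ\lambda_C[\Gamma]$, so by Proposition~\ref{prop:decomposition}(a) we may assume that $\phi$ is reduced. We use Lemma~\ref{lem:N} and Proposition~\ref{prop:decomposition}(b) throughout.

\smallskip
\noindent{\em Case 1: $g=g_1\ox g_2$ with $g_1$ and $g_2$ good.} Here $\phi=\pair{\phi_1}{\phi_2}$, and by (P1)
\[
N(Ug\circ\phi)=N\pair{Ug_1\circ\phi_1}{Ug_2\circ\phi_2}
=\pair{g_1\circ N\phi_1}{g_2\circ N\phi_2}=g\circ N\phi .
\]

\noindent{\em Case 2: $g=\rho$.} By (P4),
\[
N(\rho\circ\phi)=N\pair\phi{1_I}=\pair{N\phi}{1_I}=\rho\circ N\phi .
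\]

\noindent{\em Case 3: $g=\lambda$.} Here $\phi=\pair{\phi_1}{\phi_2}$, where $\phi_1$ is a reduced map into $I$, and so is $1_I$ by Proposition~\ref{prop:decomposition}(c). By (P5),
\[
N(\lambda\circ\phi)=N\phi_2=\lambda\circ\pair{1_I}{N\phi_2}=\lambda\circ N\phi .
\]

\noindent{\em Case 4: $g=\alpha$.} The first component of a reduced pairing is reduced, so we may split twice to get $\phi=\pair{\pair{\phi_1}{\phi_2}}{\phi_3}$. By (P6),
\begin{align*}
N(\alpha\circ\phi)&=N\pair{\phi_1}{\pair{\phi_2}{\phi_3}}
=\pair{N\phi_1}{\pair{N\phi_2}{N\phi_3}}\\
&=\alpha\circ\pair{\pair{N\phi_1}{N\phi_2}}{N\phi_3}=\alpha\circ N\phi .\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:main}
The strict functor $U\colon\F\to\T$ is an isomorphism. Hence $\T$ is the free skew monoidal category on the object $X$.
\end{theorem}

\begin{proof}
We know that $UN\phi=\phi$. Taking $\phi=1$ in Proposition~\ref{prop:good} gives $NUg=g\circ N1=g$.
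\end{proof}

\begin{corollary}\label{cor:faithful}
The unique strict functor from the free skew monoidal category on $X$ to $\dbot$ which sends $X$ to $\ord1$ is faithful.
\end{corollary}

\begin{proof}
It is the composite of $U$ with the forgetful functor $\T\to\dbot$.
\end{proof}

So two parallel formal maps are equal in every skew monoidal category exactly when they induce the same function, and (T1) and (T2) say which functions occur.

\begin{example}
By (T2), a tree map between words with letters $X,I,X$ must have values $(0,1,2)$ or $(0,2,2)$. Both functions are endomorphisms of $X\ox(I\ox X)$, the second being the idempotent $\alpha\circ(\rho\ox1)\circ(1\ox\lambda)$. By (T1), only the second is a map $X\ox(I\ox X)\to(X\ox I)\ox X$.
\end{example}

\section{Trees and bracketing functions}
\label{sect:bracketing}

We now check that $\T$ is the category $\Fsk$ of \cite{LS}. This is a matter of comparing two descriptions of a set of functions, and makes no use of the axioms.

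\subsection{Objects}

A {\em left bracketing function} on $\ord m$ is a function $\ell\colon\ord m\to\ord m$ such that $\ell(j)\le j$, such that $\ell(j)\le h\le j$ implies $\ell(j)\le\ell(h)$, and such that $\ell(m-1)=m-1$. The associated {\em right bracketing function} is given by $r(0)=0$ and, for $i>0$,
\[
r(i)=\min\{j:\ell(j)<i\le j\},
\]
where the minimum of the empty set is $m-1$. An object of $\Fsk$ is a triple $(\ord m,u,S)$, where $u\subseteq\ord m$ and $S$ stands for a left bracketing function $\ell_S$ on $\ord m$, with associated function $r_S$. One writes $S\le T$ when $\ell_S\le\ell_T$ pointwise. The tensor product of $(\ord m,u,S)$ and $(\ord n,v,T)$ has ordinal $\ord m+\ord n$, subset $u\cup(m+v)$, and left bracketing function with values
\begin{equation}\label{eq:star}
\ell_S(0),\ \dots,\ \ell_S(m-2),\ 0,\ m+\ell_T(0),\ \dots,\ m+\ell_T(n-1).
\end{equation}

By a {\em tree order} on $\ord m$ we mean a partial order $\preceq$, contained in $\le$ and with least element $0$, such that $i\le j\le k$ and $i\preceq k$ imply $i\preceq j$. The ancestors of any element then form a chain. So each $k>0$ has a {\em parent} $p(k)$, its greatest strict ancestor, and the relations $p(k)\preceq k$ generate the order. The next lemma is a form of the classical encoding of bracketings \cite{HuangTamari}.

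\begin{lemma}\label{lem:dictionary}
\leavevmode
\begin{enumerate}[(a)]
\item Sending $A$ to $u_A$ and its ancestor order gives a bijection from words with $m$ letters to pairs consisting of a subset of $\ord m$ and a tree order on $\ord m$.
\item Putting $\ell(j)=p(j+1)$ for $j<m-1$, and $\ell(m-1)=m-1$, gives a bijection from tree orders to left bracketing functions. It takes inclusion of orders to the pointwise order, in both directions. For $i>0$, the last descendant of $i$ is $r(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Ancestor orders are tree orders, by induction. Given a tree order with $m>1$, let $c$ be the greatest element with parent $0$. Any $j\ge c$ descends from some $c'\le c$ with parent $0$; then $c'\preceq c$, and so $c'=c$. No $i$ with $0<i<c$ has a descendant $j\ge c$, since that would give $i\preceq c$. The order therefore arises from tree orders on $\{0,\dots,c-1\}$ and $\{c,\dots,m-1\}$ by the rule defining the ancestor order of a tensor product. For a word $A\ox B$, the number $c$ is the length of $A$. Existence and uniqueness now follow by induction.

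(b) A tree order is recovered from its function $\ell$ by
\begin{equation}\label{eq:recover}
i\preceq k\iff i\le k\ \text{ and }\ \ell(j)\ge i\text{ whenever }i\le j<k .
\end{equation}
For if $i\preceq k$ then $i$ is a strict ancestor of each of $i+1,\dots,k$; and if each of these has parent at least $i$, then taking successive parents of $k$ leads to $i$.

Conversely, for any $\ell$ satisfying $\ell(j)\le j$, formula \eqref{eq:recover} defines a tree order. In it, every strict ancestor of $j+1$ is at most $\ell(j)$, and $\ell(j)$ is itself an ancestor exactly when $\ell(j)\le\ell(h)$ for all $h$ with $\ell(j)\le h\le j$. So a top-preserving $\ell$ comes from a tree order exactly when it is a left bracketing function.

Increasing $\ell$ enlarges the order, by \eqref{eq:recover}, and enlarging the order can only increase the parents. The description of $r(i)$ is also read off from \eqref{eq:recover}.
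\end{proof}

We thus identify words with objects of $\Fsk$. In $A\ox B$ the root of $B$ acquires the parent $0$, and all other parents are unchanged. So the tensor product of words agrees with \eqref{eq:star}.

\subsection{Morphisms}

For $\phi$ in $\dbot$, write $\phi^*(j)=\max\{i:\phi(i)\le j\}$. In \cite[\S\S8--11]{LS}, a morphism of $\dbot$ from $(\ord m,u,S)$ to $(\ord n,v,T)$ is called
\begin{itemize}
\item a {\em Tamari morphism} if it is an identity function, $u=v$, and $S\le T$;
\item a {\em shrink morphism} if it is a surjection $\sigma$ such that $\sigma^*$ restricts to a bijection $v\to u$, such that $\sigma(j)=\sigma(j+1)$ implies $\sigma\ell_S(j)=\sigma(j)$, and such that $\ell_T=\sigma\ell_S\sigma^*$;
\item a {\em swell morphism} if it is an injection $\delta$ which restricts to a bijection $u\to v$, such that $j<\delta(k)\le r_T(j)$ implies $j\in\im\delta$, and such that $r_S=\delta^*r_T\delta$.
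\end{itemize}
The morphisms of $\Fsk$ are the functions which can be factorized as a Tamari morphism, followed by a shrink morphism, a swell morphism, and another Tamari morphism.

\begin{proposition}\label{prop:same}
The morphisms of $\Fsk$ are exactly the tree maps.
\end{proposition}

\begin{proof}
We first translate the three definitions using Lemma~\ref{lem:dictionary}. A Tamari morphism is a tree map whose underlying function is an identity.

For a surjection $\sigma$, the last element of the fibre over $h$ is $\sigma^*(h)$, so the first condition on a shrink morphism is (T2). The other two say that, for every $k>0$,
\begin{equation}\label{eq:shrink}
\sigma p(k)=
\begin{cases}
\sigma(k)&\text{if }\sigma(k-1)=\sigma(k),\\
p\sigma(k)&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, the first line is the second condition at $j=k-1$. The second line is the third condition at $h=\sigma(k-1)$, and that condition is automatic at $h=n-1$. Since the relations $p(k)\preceq k$ generate the order, \eqref{eq:shrink} implies (T1).

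For an injection $\delta$, the first condition on a swell morphism is (T2). The second says that $\im\delta$ is closed under taking ancestors. The third is automatic at $0$, and since $j\le\delta^*r_T\delta(i)$ is equivalent to $\delta(j)\le r_T\delta(i)$, it says that $i\preceq j$ if and only if $\delta(i)\preceq\delta(j)$.

Morphisms of all three kinds are thus tree maps, and so are their composites.

Conversely, let $\phi\colon A\to B$ be a tree map, and factorize it in $\dbot$ as a surjection $\sigma$ followed by an injection $\delta$. The order of $B$ can be pulled back along any $\psi$ in $\dbot$ with the appropriate codomain: the relation ``$i\le j$ and $\psi(i)\preceq\psi(j)$'' is again a tree order. Using Lemma~\ref{lem:dictionary}(a), define three words as follows.
\begin{itemize}
\item $A'$ has the subset $u_A$ and the order pulled back along $\phi$.
\item $P$ has the subset $\sigma(u_A)$ and the order pulled back along $\delta$.
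\item $B'$ has the subset $u_B$ and the tree order in which $i$ is a strict ancestor of $j$ when this is so in $B$ and $i\in\im\delta$.
\end{itemize}
Then $\phi$ is the composite
\[
\xymatrix{A\ar[r]^1 & A'\ar[r]^\sigma & P\ar[r]^\delta & B'\ar[r]^1 & B.}
\]
The first map is a Tamari morphism by (T1), and the last is one by construction. Both $\sigma$ and $\delta$ inherit (T2) from $\phi$.

The strict ancestors of $k$ in $A'$ are the earlier elements of its $\sigma$-fibre, together with the elements of the fibres over the strict ancestors of $\sigma(k)$. So the parent of $k>0$ is $k-1$ if $\sigma(k-1)=\sigma(k)$, and is otherwise the last element of the fibre over $p\sigma(k)$. This gives \eqref{eq:shrink}, and so $\sigma$ is a shrink morphism. In $B'$ every strict ancestor lies in $\im\delta$, and on $\im\delta$ the orders of $B'$ and $B$ agree. So $\delta$ is a swell morphism.
\end{proof}

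Together with Theorem~\ref{thm:main}, this proves the theorem of Lack and Street in its original form.

\begin{theorem}[{\cite[\S11]{LS}}]\label{thm:Fsk}
The morphisms of $\Fsk$ are closed under composition, and the skew monoidal structure of $\dbot$ lifts along the faithful forgetful functor $\Fsk\to\dbot$. With this structure, $\Fsk$ is the free skew monoidal category on one object.
\end{theorem}

\begin{remark}
In terms of bracketing functions, (T1) is the single condition that $\phi r_S(i)\le r_T\phi(i)$ whenever $\phi(i)>0$. The first explicit characterization of the morphisms is that of Bourke and Lack \cite[\S4]{BLfree}. The word $A'$ above is the tree form of the bracketing which they call $T^\sigma$.
\end{remark}

\section{Many generators}
\label{sect:many}

In \cite[\S12]{LS} the free skew monoidal category on an arbitrary category is obtained from $\Fsk$ by means of Kelly's theory of clubs \cite{Kelly}. The argument above gives it directly.

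Let $\XX$ be a category, and take as letters the objects of $\XX$ and a further symbol $I$. For a word $A$, let $u_A$ be the set of positions occupied by objects of $\XX$, and write $A_i$ for the object in position $i\in u_A$. A morphism $A\to B$ of $\T(\XX)$ is a tree map $\phi$, together with a {\em label} $x_i\colon A_i\to B_{\phi(i)}$ in $\XX$ for each $i\in u_A$. Labels are composed in $\XX$ and juxtaposed under the tensor product, and the constraints carry identity labels. This makes $\T(\XX)$ a skew monoidal category, with $\XX$ as a full subcategory.

\begin{theorem}
Every functor from $\XX$ to a skew monoidal category extends uniquely to a strict functor on $\T(\XX)$.
\end{theorem}

\begin{proof}
The tautological category $\F(\XX)$ with this property is constructed like $\F$, with the morphisms of $\XX$ as further generators, subject to the identities and composition of $\XX$. Parts (a) and (b) of Proposition~\ref{prop:decomposition} hold in $\T(\XX)$, since each label passes to exactly one of the smaller maps. Part (c) now says that a reduced map into a letter is either $1_I$ or a morphism $x$ of $\XX$, and we extend \eqref{eq:N3} by $Nx=x$.

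Lemma~\ref{lem:N} is unchanged. The proof of Proposition~\ref{prop:good} has one more case, in which $g$ is a morphism of $\XX$. The reduced map $\phi$ is then also a morphism of $\XX$, and the equation holds because $\XX\to\F(\XX)$ is a functor. As before, $N$ is inverse to the strict functor $\F(\XX)\to\T(\XX)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeylinDybjer}
I.~Beylin and P.~Dybjer, \emph{Extracting a proof of coherence for monoidal categories from a proof of normalization for monoids}, Types for Proofs and Programs (Torino, 1995), Lecture Notes in Comput. Sci. 1158, Springer, 1996, pp.~47--61.

\bibitem{BLfree}
J.~Bourke and S.~Lack, \emph{Free skew monoidal categories}, J. Pure Appl. Algebra \textbf{222} (2018), 3255--3281; arXiv:1708.06087.

\bibitem{BLmulti}
J.~Bourke and S.~Lack, \emph{Skew monoidal categories and skew multicategories}, J. Algebra \textbf{506} (2018), 237--266; arXiv:1708.06088.

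\bibitem{DRS}
M.~Demirdilek, C.~Reiher, and C.~Schweigert, \emph{Linearly distributive coherence in the absence of units}, preprint, 2026; arXiv:2605.03113.

\bibitem{HuangTamari}
S.~Huang and D.~Tamari, \emph{Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law}, J. Combin. Theory Ser.~A \textbf{13} (1972), 7--13.

\bibitem{Kelly}
G.~M. Kelly, \emph{An abstract approach to coherence}, Coherence in Categories, Lecture Notes in Math. 281, Springer, 1972, pp.~106--147.

\bibitem{Knuth}
D.~E. Knuth, \emph{The Art of Computer Programming, Vol.~1: Fundamental Algorithms}, Addison-Wesley, 1968.

\bibitem{LS}
S.~Lack and R.~Street, \emph{Triangulations, orientals, and skew monoidal categories}, Adv. Math. \textbf{258} (2014), 351--396; arXiv:1302.4488.

\bibitem{Laplaza}
M.~L. Laplaza, \emph{Coherence for associativity not an isomorphism}, J. Pure Appl. Algebra \textbf{2} (1972), 107--120.

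\bibitem{MacLane}
S.~Mac~Lane, \emph{Natural associativity and commutativity}, Rice Univ. Stud. \textbf{49} (1963), no.~4, 28--46.

\bibitem{Szlachanyi}
K.~Szlach\'anyi, \emph{Skew-monoidal categories and bialgebroids}, Adv. Math. \textbf{231} (2012), 1694--1730.

\bibitem{Uustalu}
T.~Uustalu, \emph{Coherence for skew-monoidal categories}, Electron. Proc. Theor. Comput. Sci. \textbf{153} (2014), 68--77; arXiv:1406.2064.

\bibitem{UVZ}
T.~Uustalu, N.~Veltri, and N.~Zeilberger, \emph{The sequent calculus of skew monoidal categories}, Joachim Lambek: The Interplay of Mathematics, Logic, and Linguistics, Outst. Contrib. Log. 20, Springer, 2021, pp.~377--406; arXiv:2003.05213.

\bibitem{Zeilberger}
N.~Zeilberger, \emph{A sequent calculus for a semi-associative law}, Log. Methods Comput. Sci. \textbf{15} (2019), no.~1.

\end{thebibliography}

\end{document}
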